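\documentclass[12pt]{article}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Euclidean and Hermitian Hulls of MDS Codes\\ from a Single Power Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of all the theorems of Fang, Fu, Li and Zhu on maximum distance separable (MDS) codes with Euclidean or Hermitian hulls of prescribed dimension. It rests on one formula: if the norms of the column multipliers of a $k$-dimensional generalized Reed--Solomon code disagree with a polynomial of suitable degree in $s\le k$ places, then the hull has dimension $k-s$. Over a field with $Q$ elements, the polynomials needed are read off from factorizations of $x^Q-x$. The same argument serves both inner products and all the lengths, and yields the associated MDS entanglement-assisted quantum error-correcting codes (EAQECCs).
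\end{abstract}

\section{Introduction}

The hull of a linear code $\C$, for a given inner product, is the subcode $Hull(\C)=\C\cap\C^\perp$. Its dimension controls the cost of algorithms for code equivalence \cite{S00}. At one extreme are the linear complementary dual codes, whose hull is zero \cite{M92,CMTQP18}. At the other are the self-orthogonal codes, which give quantum stabilizer codes.

The intermediate dimensions matter for the EAQECCs of Brun \emph{et al.} \cite{BDH06}, since the codimension of the hull is the number of entangled pairs consumed \cite{GJG18,GHMR19}. Luo \emph{et al.} \cite{LCC19} constructed generalized Reed--Solomon (GRS) codes with prescribed Euclidean hull dimension. Fang, Fu, Li and Zhu \cite[Theorems 1--8]{FFLZ} found further Euclidean families and several Hermitian ones, and so obtained $q$-ary MDS EAQECCs of lengths up to $q^2+1$. They evaluate the Lagrange coefficients $\prod_{j\ne i}(a_i-a_j)^{-1}$ on unions of additive or multiplicative cosets, and then bound each hull from both sides using a description of the dual code.

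The shortest route to these theorems that we know in the later literature has three stages. The first is to construct a self-orthogonal GRS code. For this, Zhang and Feng \cite{ZF19} compute Lagrange coefficients by the chain rule, Hu and Ji \cite{HJ26} compute them from the complement of the evaluation set, and Ball and Vilar \cite{BV22} describe Rains' puncture code \cite{R99} by polynomials; see also \cite{FF18}. The second is to lower the hull dimension by rescaling coordinates. This was done for GRS and related codes in \cite{FLL19,Sok21}, and for general codes by Chen \cite{C22} and Luo \emph{et al.} \cite{LEGL22}. The third is to reach the neighbouring lengths by puncturing \cite{LES22} or extending.

In this paper one identity replaces the three stages (Lemma \ref{hull}). We index every code by the whole projective line and allow zero multipliers. Rescaling, deleting and adding a coordinate then become the same operation, namely changing one value of a function. The function we start from is a divisor of $x^Q-x$, so the length is determined by its degree. Consequently we need no description of the dual code, no Lagrange coefficients, no coset representatives and no normal form for generator matrices. The subspaces in \cite{FFLZ} are also unnecessary, because every length they produce is at most $\sqrt Q$ or a multiple of $\sqrt Q$. The proof uses only interpolation and basic facts about finite fields.

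Several ingredients are borrowed. Polynomial norms and power sums are used as in the sufficiency half of the criterion of \cite{BV22}. Products of trace and norm polynomials appear in \cite{ZF19,BV22,HJ26}. Altering a few multipliers is the device of \cite{CMTQP18,LCC19,FFLZ,C22,LEGL22}, and the extra factor in Theorem \ref{main}(ii) is a version of the auxiliary polynomial of \cite{FFLZ}. Our contribution is the reduction of all eight theorems to one short argument.

Section 2 fixes notation and proves the hull formula. Section 3 derives the Euclidean and Hermitian families, Section 4 records the quantum codes, and Section 5 concludes.

\section{Preliminaries}

Let $F$ be a field with $Q$ elements, and give $F^n$ the inner product $\langle\mathbf x,\mathbf y\rangle=\sum_i x_iy_i^{\sigma}$. We treat two cases together:
\[
\text{Euclidean: } Q>3,\ \sigma=1;\qquad\qquad \text{Hermitian: } Q=q^2>4,\ \sigma=q.
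\]
Duals and hulls refer to this inner product. A \emph{norm} is an element $y^{\sigma+1}$ with $y\in F$; zero is included. The number of nonzero norms is $(Q-1)/\gcd(\sigma+1,Q-1)\ge2$. If $Q=\rho^2$, then in both cases every element of $\F_\rho$ is a norm. Indeed, it is a $(\rho+1)$-th power in $F$, hence also a square when $\rho$ is odd, and in characteristic $2$ every element is a square.

Put $\PP=F\cup\{\infty\}$, and let $F[x]_D$ be the space of polynomials of degree at most $D$. For $f$ regarded as an element of $F[x]_D$, let $f(\infty)$ be the coefficient of $x^D$. Evaluation at each point of $\PP$ respects the product $F[x]_D\times F[x]_{D'}\to F[x]_{D+D'}$. A nonzero $f\in F[x]_{k-1}$ has at most $k-1$ zeros in $\PP$. Hence the values of an element of $F[x]_{k-1}$ at any $k$ points can be prescribed freely.

For a function $v:\PP\to F$ that is nonzero at exactly $n\ge k$ points, define
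\[
GRS_k(v)=\{\mathbf c_f: f\in F[x]_{k-1}\},\qquad \mathbf c_f=\big(v(a)f(a)\big)_{a\in\PP,\ v(a)\ne0}.
\]
By the bound on zeros, this is an $[n,k]$ MDS code. The definition includes the extended GRS codes.

\begin{lemma}\label{sum}
Every $h\in F[x]_{Q-1}$ satisfies $\sum_{a\in\PP}h(a)=0$.
\end{lemma}

\begin{proof}
For $h=1$ and for $h=x^{Q-1}$ the sum is $Q\cdot1=0$. For $h=x^i$ with $0<i<Q-1$, the sum is unchanged on multiplication by $\omega^i\ne1$, where $\omega$ generates $F^*$. So it vanishes too.
\end{proof}

The next lemma is our only hull computation. It will be used with $d=\sigma$, except for the short Hermitian codes of Theorem \ref{H1}.

\begin{lemma}\label{hull}
Let $k\ge1$, $d\in\{1,\sigma\}$ and $D=Q-1-(d+1)(k-1)\ge0$. Let $w\in F[x]_D$, and suppose that $a^\sigma=a^d$ for all $a\in F$ with $w(a)\neq0$. Let $v:\PP\to F$ be nonzero at $k$ or more points, and put
\[
E=\{a\in\PP: v(a)^{\sigma+1}\ne w(a)\}.
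\]
If $|E|\le k$, then $\dim Hull(GRS_k(v))=k-|E|$.
\end{lemma}

\begin{proof}
Take $f$ and $g=\sum g_ix^i$ in $F[x]_{k-1}$, and put $g^*=\sum g_i^\sigma x^{di}\in F[x]_{d(k-1)}$. The polynomial $wfg^*\in F[x]_{Q-1}$ has the value $w(a)f(a)g(a)^\sigma$ at every $a\in\PP$. These values sum to zero by Lemma \ref{sum}. Subtracting their sum from the inner product gives
\[
\langle\mathbf c_f,\mathbf c_g\rangle=\sum_{a\in E}\big(v(a)^{\sigma+1}-w(a)\big)f(a)g(a)^\sigma .
\]
Since $g$ can take any values on $E$, the word $\mathbf c_f$ lies in the hull if and only if $f$ vanishes on $E$. These are $|E|$ independent linear conditions on $f$.
\end{proof}

\section{Constructions}

A \emph{norm polynomial of size $N$} is a monic divisor $w$ of $x^Q-x$, of degree $Q-N$, all of whose values on $F$ are norms. Since $x^Q-x=\prod_{a\in F}(x-a)$, such a polynomial is nonzero at exactly $N$ points of $F$. It gives codes of all lengths near $N$.

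\begin{theorem}\label{main}
Let $w$ be a norm polynomial of size $N$, and let $k\ge1$.
\begin{description}
\item[(i)] Suppose $(\sigma+1)(k-1)\le N-2$. Whenever $n\le Q+1$ and $0\le\ell\le k-|n-N|$, some $[n,k]$ MDS code over $F$ has hull dimension $\ell$. If $a^\sigma=a$ for all $a\in F$ with $w(a)\ne0$, it is enough to suppose $2k\le N$.
\item[(ii)] Suppose $\mu=N-1-(\sigma+1)(k-1)$ is a nonnegative multiple of $\sigma+1$, and that $\mu=0$ or $N<Q$. Whenever $0\le\ell\le k$, some $[N+1,k]$ MDS code over $F$ has hull dimension $\ell$.
\end{description}
\end{theorem}

\begin{proof}
\textbf{(i)} In Lemma \ref{hull} take $d=\sigma$, or $d=1$ for the last assertion. Then $\deg w<D$, so $w(\infty)=0$ and $w$ is nonzero at exactly $N\ge2k$ points of $\PP$. Change the function $w$ at $k-\ell$ distinct points as follows. At $|n-N|$ points, replace a zero by $1$ if $n>N$, or a nonzero value by $0$ if $n<N$. At the remaining $k-\ell-|n-N|$ points, replace a nonzero value by a different nonzero norm. There are enough points because $n\le Q+1$ and $k\le N$. The new function equals $v^{\sigma+1}$ for some $v$ that is nonzero at exactly $n\ge N-k\ge k$ points. Lemma \ref{hull} applies with $|E|=k-\ell$.

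\textbf{(ii)} Take $d=\sigma$. If $\mu>0$, then $w$ has a root $\delta\in F$, and we replace $w$ by $(x-\delta)^\mu w$. This keeps its zeros in $F$, and its values remain norms. Now $\deg w=D$, so $w(\infty)=1$ and $w$ is nonzero at exactly $N+1\ge2k$ points of $\PP$. Replace $k-\ell$ of these values by different nonzero norms, and conclude as before.
\end{proof}

Norm polynomials come from two factorizations of $x^Q-x$.

\begin{lemma}\label{sizes}
If $Q=\rho^2$, there is a norm polynomial of each of the following sizes:
\begin{description}
\item[(i)] $sb+1$, where $0\le s\le\rho-1$ and $b\mid\rho+1$; for $b=1$ it can be chosen to vanish on $F\setminus\F_\rho$;
\item[(ii)] $s\rho$, where $1\le s\le\rho$;
\item[(iii)] $tr^z$, where $\rho$ is a power of $r$, $1\le t\le r$ and $1\le r^z<Q$.
\end{description}
\end{lemma}

\begin{proof}
It suffices to find divisors with values in $\F_\rho$.

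\textbf{(i)} Let $h(y)$ be a product of $s$ distinct factors $y-c$ with $c\in\F_\rho^*$. Since $\rho-1$ divides $(Q-1)/b$, we can write $y^{(Q-1)/b}-1=h(y)W(y)$ with $W\in\F_\rho[y]$. Then
\[
x^Q-x=x\,h(x^b)\,W(x^b).
\]
Take $w=W(x^b)$. If $w(a)\ne0$, then $a\,h(a^b)=0$. Hence $a^b\in\F_\rho$, and so $w(a)\in\F_\rho$.

\textbf{(ii)} We have
\[
x^Q-x=(x^\rho+x)^\rho-(x^\rho+x)=\prod_{c\in\F_\rho}(x^\rho+x-c).
\]
Each factor takes its values in $\F_\rho$. Let $w$ be the product of $\rho-s$ of them.

\textbf{(iii)} If $r^z<\rho$, then $tr^z\le r^{z+1}\le\rho$, and (i) applies with $b=1$. Otherwise $\rho$ divides $tr^z$ and $tr^z\le r^{z+1}\le Q$, so (ii) applies.
\end{proof}

What remains is to substitute the parameters of \cite{FFLZ}.

\subsection{Euclidean Hulls of Prescribed Dimension}

Here $F=\F_q$ and $\sigma=1$. The first family uses Lemma \ref{sizes}(iii).

\begin{theorem}[{\cite[Theorem 1]{FFLZ}}]\label{E1}
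Let $q=r^m$, with $r$ a prime power and $m$ even, and let $n=tr^z$ with $1\le t\le r$ and $1\le z\le m-1$. An MDS code over $\F_q$ of dimension $k\ge1$ and Euclidean hull dimension $\ell\ge0$ exists
\begin{description}
\item[(i)] of length $n$, if $k\le n/2$ and $\ell\le k$;
\item[(ii)] of length $n+1$, if $k\le n/2$ and $\ell\le k-1$;
\item[(iii)] of length $n+1$, if $n$ is odd, $n<q$, $k\le(n+1)/2$ and $\ell\le k$.
\end{description}
\end{theorem}

\begin{proof}
We have $q\ge4$, and Lemma \ref{sizes}(iii) with $\rho=r^{m/2}$ gives a norm polynomial of size $n\le q$. Theorem \ref{main}(i) gives (i) and (ii). Theorem \ref{main}(ii), with $\mu=n+1-2k$, gives (iii).
\end{proof}

In the second family $q$ need not be a square.

\begin{theorem}[{\cite[Theorem 2]{FFLZ}}]\label{E2}
Let $n<q$ be odd, with $n-1\mid q-1$ and $1-n$ a square in $\F_q$. For $1\le k\le(n+1)/2$ and $0\le\ell\le k$, some $[n+1,k]$ MDS code over $\F_q$ has Euclidean hull dimension $\ell$.
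\end{theorem}

\begin{proof}
The hypotheses force $q>n\ge3$. Put $M=(q-1)/(n-1)$ and
\[
w=\frac{x^q-x}{x^n-x}=\sum_{i=0}^{M-1}x^{(n-1)i}.
\]
If $w(a)\ne0$, then $a=0$ or $a^{n-1}=1$, so $w(a)$ is $1$ or $M$. In $\F_q$ we have $M=(1-n)^{-1}$, a square. Thus $w$ is a norm polynomial of size $n$, and Theorem \ref{main}(ii) applies with $\mu=n+1-2k$.
\end{proof}

\subsection{Hermitian Hulls of Prescribed Dimension}

Throughout this subsection $q>2$ is a prime power, $F=\F_{q^2}$ and $\sigma=\rho=q$. We begin with the short codes.

\begin{theorem}[{\cite[Theorem 3]{FFLZ}}]\label{H1}
For $n\le q$, $1\le k\le n/2$ and $0\le\ell\le k$, some $[n,k]$ MDS code over $\F_{q^2}$ has Hermitian hull dimension $\ell$.
\end{theorem}

\begin{proof}
Use Lemma \ref{sizes}(i) with $b=1$ and $s=n-1$, and the last assertion of Theorem \ref{main}(i).
\end{proof}

The next two theorems cover the lengths that \cite{FFLZ} obtains from additive and multiplicative cosets, respectively.

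\begin{theorem}[{\cite[Theorem 4]{FFLZ}}]\label{H2}
Let $q=r^m$ and $n=tr^z$, with $1\le t\le r$ and $1\le z\le2m-1$. Let $1\le k\le\lfloor\frac{n-1+q}{q+1}\rfloor$. An MDS code over $\F_{q^2}$ of dimension $k$ and Hermitian hull dimension $\ell$ exists of length $n$ if $0\le\ell\le k$, and of length $n+1$ if $0\le\ell\le k-1$.
\end{theorem}

\begin{proof}
The bound on $k$ says that $(q+1)(k-1)\le n-2$. Apply Lemma \ref{sizes}(iii) and Theorem \ref{main}(i) with $N=n\le q^2$.
\end{proof}

\begin{theorem}[{\cite[Theorems 5--7]{FFLZ}}]\label{H3}
Let $n'\mid q^2-1$, $n_1=n'/\gcd(n',q+1)$ and $n=tn'$, with $1\le t\le(q-1)/n_1$. Let $1\le k\le\lfloor\frac{n+q}{q+1}\rfloor$. An MDS code over $\F_{q^2}$ of dimension $k$ and Hermitian hull dimension $\ell$ exists of length $n+1$ if $0\le\ell\le k$, and of each of the lengths $n$ and $n+2$ if $0\le\ell\le k-1$.
\end{theorem}

\begin{proof}
Lemma \ref{sizes}(i), with $b=\gcd(n',q+1)$ and $s=tn_1$, gives a norm polynomial of size $N=n+1\le q^2$. The bound on $k$ says that $(q+1)(k-1)\le N-2$. Apply Theorem \ref{main}(i).
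\end{proof}

The last family comes from the constant polynomial.

\begin{theorem}[{\cite[Theorem 8]{FFLZ}}]\label{H4}
For $0\le\ell\le q$, some $[q^2+1,q]$ MDS code over $\F_{q^2}$ has Hermitian hull dimension $\ell$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}(ii) with $w=1$, $N=q^2$, $k=q$ and $\mu=0$.
\end{proof}

\begin{remark}
We have used Theorem \ref{main}(i) only for $|n-N|\le1$. It also gives the lengths $N\pm j\le Q+1$, with any hull dimension up to $k-j$. For example, $w=1$ recovers \cite[Theorem 5]{LWZ22}.
\end{remark}

\section{Applications to EAQECCs}

An $[[n,\kappa,\delta;c]]_q$ EAQECC encodes $\kappa$ qudits of dimension $q$ into $n$, has minimum distance $\delta$, and consumes $c$ maximally entangled pairs. For $\delta\le(n+2)/2$ it is called MDS if $n+c-\kappa=2(\delta-1)$. We quote the standard passage from classical to quantum codes, which was not used above.

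\begin{lemma}[{\cite{BDH06,GHMR19}; see \cite[Section 1.2]{LEGL22}}]\label{ea}
An $[n,k]$ code $\C$ over $\F_{q^2}$ with $k<n$ and Hermitian hull dimension $\ell$ yields an $[[n,n-k-\ell,\delta;k-\ell]]_q$ EAQECC. Here $\delta$ is the least weight in $\C^\perp\setminus\C$, or the minimum distance of $\C^\perp$ if $\C^\perp\subseteq\C$.
\end{lemma}

\begin{theorem}[{\cite[Theorems 9--12]{FFLZ}}]\label{quantum}
Each code of Theorems \ref{H1}--\ref{H4}, of length $n\ge2$, dimension $k$ and hull dimension $\ell$, yields an MDS EAQECC with parameters $[[n,n-k-\ell,k+1;k-\ell]]_q$.
\end{theorem}

\begin{proof}
First, $n\ge2k$. This is assumed in Theorem \ref{H1}, and otherwise follows from $n\ge2$ and $n\ge(q+1)(k-1)+1\ge4k-3$. The dual of an MDS code is MDS, so $\C^\perp$ has minimum distance $k+1$, and the rows of its systematic generator matrix have that weight. Unless $\C^\perp\subseteq\C$, one of these rows lies outside $\C$. Hence $\delta=k+1$ in Lemma \ref{ea}, and $n+c-\kappa=2k=2(\delta-1)$.
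\end{proof}

\begin{remark}
Theorem 9 of \cite{FFLZ} is printed without the hypothesis $q>2$, but is deduced there from Theorem 3, which assumes it. The hypothesis is needed for this deduction, since every $[2,1]$ MDS code over $\F_4$ is Hermitian self-orthogonal. Also, Theorem 11(i) of \cite{FFLZ} formally allows length $1$. That case is a single entangled pair, which has parameters $[[1,0,2;1]]_q$ under the convention of \cite[Section 1.2]{LEGL22}.
\end{remark}

\section{Conclusion}

When the norms of the multipliers of a $k$-dimensional GRS code lie within Hamming distance $k$ of a polynomial of the appropriate degree, that distance is the codimension of the hull. Applied to divisors of $x^Q-x$, this fact gives all the Euclidean and Hermitian families of \cite{FFLZ} in their full parameter ranges. Any other divisor whose values are norms gives further families through Theorem \ref{main}, with no new hull computation.

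\end{document}
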